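\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{observation}{Observation}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theor]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Exp{{\mathbb E}}
\def\Prob{{\mathbb P}}
\def\Dy{{\mathbb D}}
\def\Event{{\mathcal E}}
\def\Good{{\mathcal G}}
\def\Net{{\mathcal N}}
\def\Id{{\rm Id}}

\title{Optimal invertibility of non-centered random matrices\\ with a bounded number of random entries per row}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every $\sigma\in(0,1/4]$ we construct an $n\times n$ random matrix $E$, with $\|E\|\leq\sigma$
and at most $C\sigma^{-2}$ non-zero entries in each row and column, such that for any fixed real matrix $M$ with $\|M\|\leq 1$,
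$$\Prob\{s_{\min}(M+E)\leq t/n\}\leq v\,(t+n^{-10}),\quad\quad t>0.$$
Here $C$ is a universal constant and $v$ depends only on $\sigma$.
Thus the Sankar--Spielman--Teng estimate for dense Gaussian noise remains true when only $O(n)$ entries are perturbed.
The sparsity is optimal up to the constant $C$: with fewer than $\sigma^{-2}$ entries per row and column,
every distribution of the noise violates the estimate by a power of $n$.
We also bound the number of small singular values by the Gaussian order at all scales.
The proof is based on a flatness property of the diagonal of the regularized inverse and on a duality between rows and columns.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $s_1(B)\geq\dots\geq s_n(B)$ be the singular values of a real $n\times n$ matrix $B$. We write
$$\|B\|:=s_1(B),\quad\quad s_{\min}(B):=s_n(B),\quad\quad \kappa(B):=\|B\|/s_{\min}(B).$$
The condition number $\kappa(B)$ controls the accuracy of direct solvers of linear systems and the running time of iterative ones.

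Smoothed analysis asks how well conditioned an arbitrary matrix becomes after a small random perturbation.
Sankar, Spielman and Teng \cite{SST} answered this for Gaussian noise.
If $E$ has i.i.d.\ $N(0,\sigma^2/n)$ entries, so that $\|E\|$ is of order $\sigma$, then for every fixed $M$
\begin{equation}\label{eq: SST}
\Prob\{s_{\min}(M+E)\leq t/n\}\leq Ct/\sigma,\quad\quad t>0.
\end{equation}
In particular, a matrix of norm one acquires condition number $O(n)$.
No small perturbation chosen independently of $M$ does better on all inputs \cite{DMMM}.
The proof of \eqref{eq: SST} uses rotation invariance.
Tikhomirov \cite{T} showed that this is not essential: the same bound holds for noise with independent rows whose three-dimensional
marginals have bounded and rapidly decaying densities, for example isotropic log-concave rows.
For centered matrices with i.i.d.\ subgaussian entries, the corresponding result is due to Rudelson and Vershynin \cite{RV}.

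All these models perturb order $n^2$ entries. This destroys any sparsity of the input, and the noise may be more expensive to store and apply than $M$ itself.
The known estimates for sparse noise and a general shift are much weaker than \eqref{eq: SST}.
Tao and Vu \cite{TV} obtained a polynomial condition number from $n^{1+\alpha}$ random entries, for any fixed $\alpha>0$.
Shah, Srivastava and Zeng \cite{SSZ} reduced the number of entries to $n\log^{O(1)}n$, with a quasi-polynomial condition number.
Recently, Chenakkod, Derezi\'nski, Dong and Rudelson \cite{CDDR} reached condition number $O(n)$ with a perturbation generated from $O(n)$ random numbers.
They proved that $s_{\min}\geq c\sigma^3\delta^2/n$ with probability $1-\delta$.
Their perturbation is the sum of a sparse matrix and a {\it dense} one, the latter being used to treat compressible vectors.

For scalar or diagonal shifts, sparse matrices have been studied in connection with limiting spectral laws.
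We refer to \cite{BR} for i.i.d.\ entries and at least logarithmic average degree,
to \cite{LLTTY} for a polynomial bound for random regular digraphs, and to \cite{SSS} for i.i.d.\ entries and bounded average degree.
These results do not give the order $1/n$ at bounded degree.

\bigskip

This leaves the question of how many entries really have to be perturbed for \eqref{eq: SST} to hold.
We show that a bounded number in each row and column is enough, and we determine this number up to a universal constant.

\bigskip

Let us describe the model. Let $f$ be the probability density which is proportional to
$\exp\big(-\frac{1}{(|x|-1)(2-|x|)}\big)$ for $1<|x|<2$ and vanishes elsewhere.
Given an integer $d$, take independent uniformly random injections $\pi_1,\dots,\pi_d:[n]\to[2n]$,
and let $j_\ell(i)\in[n]$ be the residue of $\pi_\ell(i)$ modulo $n$.
Independently, take i.i.d.\ variables $\xi_{i\ell}$ with density $f$.
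We call the $j_\ell(i)$ {\it positions} and the $\xi_{i\ell}$ {\it weights}.
Let $Y$ be the $n\times n$ matrix whose $i$-th row is $\sum_{\ell=1}^d\xi_{i\ell}\,e_{j_\ell(i)}$,
let $Y'$ be an independent copy of $Y$, and set
\begin{equation}\label{eq: model}
A:=Y+(Y')^{T}.
\end{equation}
Every row and column of $A$ has at most $3d$ non-zero entries.
We will see that $\|A\|\leq C_0\sqrt{d}$ with high probability, for a universal constant $C_0$.
To avoid rounding, we take $d$ to be a multiple of $8$.

Our first result counts small singular values. In mathematical physics such a bound is called a Wegner estimate \cite{Wegner}.

\begin{theor}\label{th: count}
There is a universal constant $d_0$ with the following property.
Let $d\geq d_0$ be a multiple of $8$, let $A$ be given by \eqref{eq: model}, and let $M$ be a fixed $n\times n$ matrix with $\|M\|\leq d/256$. Then
$$\Exp\,\big|\{k\leq n:\;s_k(M+A)\leq\eta\}\big|\leq v\,n\eta,\quad\quad \eta\geq 1/n,$$
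where $v$ depends only on $d$.
\end{theor}

Hence the $k$-th smallest singular value is typically at least of order $k/n$, as in the Gaussian case,
once $k$ exceeds a constant. The main result of the paper covers the remaining singular values.

\begin{theor}\label{th: main}
Under the assumptions of Theorem~\ref{th: count},
$$\Prob\big\{\|(M+A)^{-1}\|_{HS}\geq tn\big\}\leq v\Big(\frac1t+n^{-10}\Big),\quad\quad t>0,$$
where $v$ depends only on $d$.
\end{theor}

Here $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm, and $\|B^{-1}\|_{HS}:=\infty$ for singular $B$.
Since $\|B^{-1}\|_{HS}\geq 1/s_{\min}(B)$, the theorem gives a linear small ball estimate for $s_{\min}$.
To our knowledge it is new even for $M=0$.
A polynomially small additive term is unavoidable in this model, because two rows of $A$ are supported on the same single column
with probability at least of order $n^{-2d}$.

After rescaling, and together with a matching obstruction, we obtain the following threshold.

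\begin{cor}\label{c: threshold}
Let $\sigma\in(0,1/4]$.
\begin{enumerate}
\item For every $n$ there is an $n\times n$ random matrix $E$, with $\|E\|\leq\sigma$ and at most $C\sigma^{-2}$ non-zero entries in each row and column,
such that for every fixed $M$ with $\|M\|\leq1$,
$$\Prob\{s_{\min}(M+E)\leq t/n\}\leq v(\sigma)\,(t+n^{-10}),\quad\quad t>0.$$
\item Let $2\leq q<\sigma^{-2}$. There is $c=c(q,\sigma)>0$ such that for any $n\times n$ random matrices $E_n$, with $\|E_n\|\leq\sigma$ and at most $q$ non-zero entries in each row and column,
one can find fixed matrices $M_n$ of norm one with
$$\Prob\{s_{\min}(M_n+E_n)\leq n^{-1-c}\}\to1.$$
\end{enumerate}
\end{cor}

The second part also shows that Theorem~\ref{th: main} fails if $d/256$ is replaced by a large multiple of $d$.
So, unlike in \cite{SST,T}, a restriction on the shift is necessary, and ours has the right order.
We do not track the dependence of $v(\sigma)$ on $\sigma$. In this respect \eqref{eq: SST} and the bound of \cite{CDDR} are more precise.

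\bigskip

The usual route to the order $1/n$ is to show that almost null vectors are incompressible and then to estimate distances between rows and hyperplanes \cite{RV}.
In our setting the first step fails: an almost null vector may have nearly all of its Euclidean norm on a few coordinates.
Instead, we show in Section~\ref{s: flat} that the square roots of the diagonal entries of the regularized inverse are flat in $\ell_p$, for a $p$ slightly larger than one.
In Section~\ref{s: small} we show that this flatness on the side of the columns gives a bound in $\ell_{r}$, with $r$ large, on the side of the rows, and conversely.
H\"older's inequality combines the two into an $\ell_2$ statement with no loss.

\section{Notation}\label{s: notation}

We write $[n]:=\{1,\dots,n\}$, and $e_1,\dots,e_n$ for the standard basis of $\R^n$.
The indicator of an event $\Event$ is $\chi_\Event$.
For $x\in\R^n$, let $x_1^*\geq\dots\geq x_n^*$ be the numbers $|x_j|$ in non-increasing order.
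The Euclidean norm is $\|x\|_2$, and
$$\|x\|_{L_r}:=\Big(\frac1n\sum_{j=1}^n|x_j|^r\Big)^{1/r}.$$
The rows of a matrix $B$, viewed as column vectors, are $R_1(B),\dots,R_n(B)$.
By $B^i$ we denote $B$ with its $i$-th row replaced by zero.
The symbol $\preceq$ is the positive semidefinite order.

Throughout, $d\geq d_0$ is a multiple of $8$, $n$ is large in terms of $d$ (for smaller $n$ the theorems are trivial), and
$$X:=M+A,\quad\quad \|M\|\leq d/256,\quad\quad \beta:=\frac{1}{4\log d},\quad\quad p:=\frac{1}{1-3\beta}.$$
We take $d_0$ so large that, in particular, $\beta\leq1/16$ and $\beta d\geq 200$.
Constants $C,c,c_1,\dots$ are universal. The notation $a\lesssim b$ means $a\leq C(d)\,b$, where $C(d)$ depends only on $d$.
Let $\Dy$ be the set of integer powers of two in $[n^{-11},1]$.

For a positive definite $n\times n$ matrix $\Sigma$, define
$$w(\Sigma):=\big(\sqrt{\Sigma_{jj}}\big)_{j=1}^n,\quad\quad \gamma(\Sigma):=\|w(\Sigma)\|_{L_p}.$$
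Note that $\gamma$ is monotone with respect to $\preceq$.

We will use two properties of the model repeatedly.
First, $X^T$ has the same form as $X$, with shift $M^T$.
Second, an injection $[n]\to[2n]$ always leaves at least $n$ values free.
Hence, conditionally on any collection of the other positions and weights,
\begin{equation}\label{eq: spread}
\Prob\{j_\ell(i)\in J\}\leq 2|J|/n,\quad\quad J\subset[n].
\end{equation}

\section{Flatness of the regularized inverse}\label{s: flat}

Call a positive definite matrix $\Sigma$ {\it $K$-flat} if
$$\big|\{j\leq n:\;w_j(\Sigma)\leq x\,\gamma(\Sigma)\}\big|\leq Kx^{1/50}\,n\quad\mbox{for all }x>0.$$
The definition says two things. The $L_p$ norm of $w(\Sigma)$ is comparable to a typical coordinate,
and only a polynomially small proportion of the coordinates lie far below the typical one.

Let $\mathcal D$ be the family of all diagonal matrices
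$$\eta^2\,\Id+\theta^2\sum_{\ell=1}^k e_{j_\ell}e_{j_\ell}^T,\quad\quad \eta,\theta\in\Dy,\quad 0\leq k\leq d,\quad j_1,\dots,j_k\in[n].$$
The goal of this section is the following statement.

\begin{prop}\label{p: flat}
There is $K=K(d)$ such that, with probability at least $1-n^{-12}$, all the matrices
$\big((X^i)^TX^i+D\big)^{-1}$, $i\leq n$, $D\in\mathcal D$, are $K$-flat.
\end{prop}

We study a Gaussian vector with the covariance in question.
Its large coordinates are controlled by a covering argument (Lemma~\ref{l: large}).
That part is related to the treatment of steep vectors in \cite{BR,LLTTY}, and to the discovery of Guruswami, Manohar and Mosheiff \cite{GMM}
that kernels of sparse rectangular random matrices are spread in $\ell_p$ for $p<2$ but not in $\ell_2$.
The bound on small coordinates is a form of the no-gaps property of Rudelson and Vershynin \cite{RV-nogaps}.
We derive it from a determinantal inequality.

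\subsection{Auxiliary deterministic lemmas}

An invertible $n\times n$ matrix cannot vanish on $I_0\times J_0$ if $|I_0|+|J_0|>n$.
The next lemma is a quantitative version of this fact for the regularized inverse.

\begin{lemma}\label{l: det}
Let $B$ be an $n\times n$ matrix, let $D$ be positive definite, and assume that $Q:=B^TB+D\preceq d^2\,\Id$.
For $I,J\subset[n]$, let $Z(I,J)$ be the principal minor of $Q-\sum_{k\in I}R_k(B)R_k(B)^T$ on the index set $[n]\setminus J$ (the empty minor is one).
If $m\geq1$ is an integer and $|I_0|+|J_0|\geq n+m$, then for all $a,b>0$,
$$\sum_{I\subset I_0}\sum_{J\subset J_0}a^{|I|}\,b^{|J|}\sqrt{Z(I,J)}\geq (ab/d)^m\sqrt{\det Q}.$$
\end{lemma}
\begin{proof}
It suffices to show that the sum of the squares of the terms on the left is at least $(ab/d)^{2m}\det Q$.
Let $P$ be the coordinate projection onto $\R^{J_0}$, and let $Q_0:=Q-\sum_{k\in I_0}R_k(B)R_k(B)^T\succeq0$.
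For any matrix $N$, $\det(N+b^2P)$ is the sum over $J\subset J_0$ of $b^{2|J|}$ times the principal minor of $N$ on $[n]\setminus J$.
Also, the determinant is affine in rank one directions, so
$$\det(N+xx^T)+a^2\det N=(1+a^2)\det\Big(N+\frac{xx^T}{1+a^2}\Big).$$
Applying this for each $k\in I_0$, we find that the sum of squares equals
$$(1+a^2)^{|I_0|}\det\Big(Q_0+\frac{Q-Q_0}{1+a^2}+b^2P\Big)=(1+a^2)^{|I_0|-n}\det Q',$$
where $Q':=Q+a^2Q_0+(1+a^2)b^2P$.

All eigenvalues of $Q^{-1/2}Q'Q^{-1/2}$ are at least one.
The quadratic forms $Q_0$ and $Q$ agree on a subspace of dimension $n-|I_0|$, so by the min-max principle the $n-|I_0|$ largest eigenvalues are at least $1+a^2$.
On $\R^{J_0}$ the form $Q'$ dominates $(ab/d)^2Q$, so the $|J_0|$ largest eigenvalues are at least $(ab/d)^2$.
Since $|J_0|\geq n-|I_0|+m$, we get $\det Q'\geq(1+a^2)^{n-|I_0|}(ab/d)^{2m}\det Q$.
\end{proof}

To bound $\|A\|$ we use the lemma of Kahn and Szemer\'edi on heavy couples \cite{FKS}.
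A proof for symmetric matrices is in \cite[Section~6]{CGJ}. The version below follows by passing to the symmetric $2n\times2n$ dilation.

\begin{lemma}[Kahn--Szemer\'edi]\label{l: KS}
Let $N$ be an $n\times n$ matrix with non-negative entries whose row and column sums are at most $\Delta$.
For non-empty $S,T\subset[n]$ put $N(S,T):=\sum_{i\in S,j\in T}N_{ij}$, $\mu:=\Delta|S||T|/n$ and $r:=\max(|S|,|T|)$.
Assume that for all such $S,T$,
\begin{equation}\label{eq: discrepancy}
N(S,T)\leq8\mu\quad\mbox{ or }\quad N(S,T)\log\frac{N(S,T)}{\mu}\leq100\,r\log\frac{en}{r}.
\end{equation}
Then for all unit vectors $x,y$, the sum of $N_{ij}|x_iy_j|$ over the pairs with $|x_iy_j|>\sqrt{\Delta}/n$ is at most $C\sqrt\Delta$.
\end{lemma}

\subsection{Probabilistic lemmas}

\begin{lemma}\label{l: norm}
With probability at least $1-n^{-13}$ we have $\|A\|\leq C_0\sqrt d$, and hence $\|X\|\leq d/128$.
\end{lemma}
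\begin{proof}
It is enough to treat $Y$. Let $\Delta:=2d$, and let $N_{ij}$ be the number of $\ell$ with $j_\ell(i)=j$, so that $|Y_{ij}|\leq2N_{ij}$.
By \eqref{eq: spread} and Chernoff's bound, for $k\geq8\mu$,
$$\Prob\{N(S,T)\geq k\}\leq(e\mu/k)^k\leq\exp\big(-\tfrac k2\log(k/\mu)\big).$$
Hence \eqref{eq: discrepancy} fails for some $S,T$ with probability at most $\sum_{r\leq n}(en/r)^{2r-50r}\leq n^{-47}$.

Fix unit vectors $x,y$. Put $b_{ij}:=nx_iy_j/\sqrt\Delta$ if this number lies in $[-1,1]$, and $b_{ij}:=0$ otherwise.
By \eqref{eq: spread} and the symmetry of $f$,
$$\Exp\exp\Big(\sum_{i,j}Y_{ij}b_{ij}\Big)\leq\exp\Big(\frac{\Delta}{n}\sum_{i,j}\big(\cosh(2b_{ij})-1\big)\Big)\leq\exp\Big(\frac{3\Delta}{n}\sum_{i,j}b_{ij}^2\Big)\leq e^{3n}.$$
So with probability at least $1-e^{-6n}$, the pairs with $|x_iy_j|\leq\sqrt\Delta/n$ contribute at most $9\sqrt\Delta$ to $x^TYy$.
Take the union bound over $x,y$ in a $1/4$-net of the sphere of cardinality at most $9^n$, and apply Lemma~\ref{l: KS} to the other pairs.
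Since $\|Y\|$ is at most twice the maximum of $x^TYy$ over the net, the result follows.
\end{proof}

The next lemma is the source of the condition $\|M\|\leq d/256$. The idea is as follows.
Each large coordinate of $x$ creates about $d$ large coordinates of $Ax$, at random places.
To cancel them, $x$ needs order $d$ further coordinates which are smaller by a factor of at most about $\|X\|$.
If $\|X\|$ is small compared to $d$, then the $\ell_1$ mass grows from one level to the next.
A similar $\ell_1$ criterion governs resonant delocalization on trees \cite{AW}.

\begin{lemma}\label{l: large}
There is a universal $c_1\in(0,1)$ with the following property. Let $m_0:=\lfloor c_1n/d\rfloor$.
Outside an event of probability $n^{-13}$, the inequality $\|X\|\leq d/128$ implies
$$\|x\|_{L_p}\lesssim x^*_{m_0}+\|X^ix\|_{L_2}\quad\mbox{for all }x\in\R^n\mbox{ and }i\leq n.$$
\end{lemma}
\begin{proof}
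Fix $m\leq m_0$, and set $s:=dm$ and $L:=s/8$. We first claim that for any fixed $z$ with $z_m^*\geq1$,
\begin{equation}\label{eq: single z}
\Prob\big\{|\{k:\,|(Xz)_k|\geq1/2\}|<s/2\big\}\leq(96\,s/n)^{s/4}.
\end{equation}
Choose a set $S$ of $m$ indices with $|z_j|\geq1$, and condition on everything except the $s$ positions in the rows of $Y'$ indexed by $S$.
Then $Xz$ is a fixed vector $b$ plus $s$ multiples of basis vectors, placed at these positions, with coefficients of absolute value at least one.
Let $T:=\{k:\,|b_k|\geq1/2\}$. If $|T|\geq2s$, then at least $s$ coordinates in $T$ are untouched, and the event cannot occur.
Otherwise reveal the positions one at a time, and call a position a collision if it lies in $T$ or repeats an earlier one.
By \eqref{eq: spread}, each is a collision with conditional probability at most $6s/n$.
If there are at most $s/4$ collisions, then at least $s/2$ coordinates outside $T$ are hit exactly once, and $|(Xz)_k|\geq1/2$ at each of them.
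More collisions occur with probability at most $2^s(6s/n)^{s/4}$, which proves \eqref{eq: single z}.

Let $\Net_m$ be the set of $z\in\frac8d\Z^n$ with at most $L$ non-zero coordinates, $z^*_m\geq1$, and $z^*_k\leq em/k$ for all $k$.
The integer vector $a:=\frac d8z$ satisfies
$$\prod_j(1+|a_j|)\leq\prod_{k\leq L}(4L/k)\leq(4e)^L.$$
Therefore
$$|\Net_m|\leq{n\choose L}(4e)^{2L}\Big(\sum_{k\in\Z}(1+|k|)^{-2}\Big)^L\leq(Cn/L)^L.$$
The event in \eqref{eq: single z} thus occurs for some $z\in\Net_m$ with probability at most $(C'L/n)^L$.
Since $L\geq d/8$, the sum of these bounds over $m\leq m_0$ is at most $n^{-13}$ if $c_1$ is small.
From now on, assume that none of these events occurs and that $\|X\|\leq d/128$.

Let $x\neq0$, and let $m\in[n]$ maximize $m^{1-4\beta}x_m^*$. Normalize $x$ so that $x_m^*=1$.
Then $x_k^*\leq(m/k)^{1-4\beta}$ for all $k$. Since $p(1-4\beta)<1$, we get
\begin{equation}\label{eq: weak to strong}
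\|x\|_{L_p}\lesssim(m/n)^{1-4\beta}\leq\sqrt{m/n}.
\end{equation}
If $m>m_0$, then $x^*_{m_0}\geq1$ and we are done.

Let $m\leq m_0$. Because $d^{4\beta}=e$, we have $x_k^*\leq em/k$ for $k\leq L$, and $x_k^*\leq\frac{em}{L}(L/k)^{3/4}$ for $k>L$.
Keep the $L$ largest coordinates of $x$ and round them towards zero to the grid $\frac8d\Z=\frac mL\Z$, which contains $1$.
The resulting vector $z$ belongs to $\Net_m$, and
$$\|x-z\|_2^2\leq(1+2e^2)\,m^2/L\leq128\,m/d.$$
Hence $\|X(x-z)\|_2^2\leq s/128$, so at most $s/8$ coordinates of $X(x-z)$ exceed $1/4$ in absolute value.
It follows that $X^ix$ has at least $s/2-s/8-1\geq s/4$ coordinates of absolute value at least $1/4$.
Thus $\|X^ix\|_{L_2}\geq\frac18\sqrt{m/n}$, and \eqref{eq: weak to strong} completes the proof.
\end{proof}

For $J\subset[n]$, let $\Gamma(J)$ be the set of rows of $Y$ which have a position in $J$.

\begin{lemma}\label{l: expansion}
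There is a universal $c_2\in(0,1/200)$ such that, with probability at least $1-n^{-13}$, the following holds for all $J\subset[n]$:
\begin{itemize}
\item[(a)] if $|J|\geq m_0$, then $|\Gamma(J)|\geq3c_2n$;
\item[(b)] if $|J|\geq c_2n$, then $|\Gamma(J)|\geq0.99\,n$;
\item[(c)] if $\sqrt n\leq|J|\leq n/50$, then at most $|J|/2$ rows of $Y$ have all their positions in $J$.
\end{itemize}
\end{lemma}
\begin{proof}
For fixed $I,J$, revealing the injections one value at a time gives
$$\Prob\{I\cap\Gamma(J)=\emptyset\}\leq(1-|J|/n)^{d|I|}.$$
For (a), take $|J|=m_0$ and $|I|\geq(1-3c_2)n$. The probability is at most $e^{-c_1n/4}$,
and there are at most $e^{c_1n/8}$ such pairs if $c_2$ is small and $d_0$ is large.
The failure probability in (b) is at most $4^ne^{-c_2dn/100}$.
By \eqref{eq: spread}, assertion (c) fails for some set of size $s$ with probability at most $(en/s)^{2s}(2s/n)^{ds/2}\leq e^{-s}$.
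\end{proof}

We turn to small coordinates. Fix $i\leq n$ and $D\in\mathcal D$, and set $Q:=(X^i)^TX^i+D$.
Note that $Q\succeq n^{-22}\,\Id$, and that $Q\preceq d^2\,\Id$ whenever $\|X\|\leq d/128$.
Let $g$ be a random vector which, given all positions and weights, is centered Gaussian with covariance $Q^{-1}$.
For $x\in\R^n$ and $t>0$ define
$$\tau_k(x):=\max_{\ell\leq d}|x_{j_\ell(k)}|,\quad\quad I_t(x):=\{k\neq i:\,\tau_k(x)>t\},\quad\quad J_t(x):=\{j:\,|x_j|\leq t\}.$$
Informally, the next lemma says that $g$ has almost as many non-negligible coordinates as there are rows which see a large coordinate.

\begin{lemma}\label{l: small}
There is a universal $c_3\in(0,1)$ with the following property. Let $s,s',t,\nu>0$ and an integer $m\geq1$ satisfy
$$\frac t{s'}+\min(1,2\nu)^d\,\frac ts\leq\frac{c_3}{d}\Big(\frac mn\Big)^2.$$
Then
$$\Prob\big\{\|X\|\leq d/128,\;\;|J_{s'}(g)|\leq\nu n,\;\;|I_s(g)|+|J_t(g)|\geq n+m\big\}\leq e^{-m}.$$
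\end{lemma}
\begin{proof}
Put $\phi:=1/s'+\min(1,2\nu)^d/s$ and $C_f:=\sqrt{2\pi}\max f$.
Let $Z(I,J)$ be as in Lemma~\ref{l: det}, with $B=X^i$.
For fixed $I\subset[n]\setminus\{i\}$ and $J\subset[n]$, let $\Event_{I,J}$ be the event that $|J_{s'}(g)|\leq\nu n$, $I\subset I_s(g)$ and $J\subset J_t(g)$.
We claim that
\begin{equation}\label{eq: IJ}
\Exp\Big[\chi_{\Event_{I,J}}\sqrt{Z(I,J)/\det Q}\Big]\leq(C_f\phi)^{|I|}\,t^{|J|}.
\end{equation}

Condition on everything except $g$ and the positions and weights in the rows of $Y$ indexed by $I$.
This fixes $Q_I:=Q-\sum_{k\in I}R_k(X)R_k(X)^T$ and $Z(I,J)$.
The factor $\sqrt{\det Q}$ cancels against the normalization of the density of $g$. So the conditional expectation equals
$$\frac{\sqrt{Z(I,J)}}{(2\pi)^{n/2}}\int e^{-x^TQ_Ix/2}\;\Exp\Big[\prod_{k\in I}\chi_{\{\tau_k(x)>s\}}\,e^{-\langle R_k(X),x\rangle^2/2}\Big]\,dx,$$
where the integral is over all $x$ with $|J_{s'}(x)|\leq\nu n$ and $J\subset J_t(x)$.
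Fix such an $x$. Integrating over the weight at which $\tau_k(x)$ is attained, we bound the $k$-th factor by $C_f\,\chi_{\{\tau_k(x)>s\}}/\tau_k(x)$.
By \eqref{eq: spread}, given the positions in any other rows, $\tau_k(x)\leq s'$ with probability at most $\min(1,2\nu)^d$.
Hence the inner expectation is at most $(C_f\phi)^{|I|}$.
For any fixed $(x_j)_{j\in J}$, the integral of $e^{-x^TQ_Ix/2}$ over the other coordinates is at most $(2\pi)^{(n-|J|)/2}Z(I,J)^{-1/2}$.
Integration over $[-t,t]^J$ now gives \eqref{eq: IJ}.

Multiply \eqref{eq: IJ} by $a^{|I|}b^{|J|}$, where $a:=m/(nC_f\phi)$ and $b:=m/(nt)$, and sum over all $I$ and $J$.
The right-hand side is at most $(1+m/n)^{2n}\leq e^{2m}$.
On the event in the statement, Lemma~\ref{l: det} shows that the sum under the expectation is at least $(ab/d)^m\geq(c_3C_f)^{-m}$.
It remains to take $c_3\leq e^{-3}/C_f$ and apply Markov's inequality.
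\end{proof}

\subsection{Proof of Proposition~\ref{p: flat}}

Let $\Event_0$ be the event that the conclusions of Lemmas~\ref{l: norm}, \ref{l: large} and~\ref{l: expansion} hold.
Fix $i$ and $D$, and let $Q$ and $g$ be as above.

\medskip

{\bf(1)} We first bound the small coordinates of $g$ in terms of $g^*_{m_0}$.
Let $\lambda:=c_3/d$ and fix $t_0>0$. Put $t_1:=\lambda c_2^2t_0/2$, $t_2:=\lambda c_2^2t_1/2$, $\nu_2:=1/50$, and
$$\nu_{k+1}:=\nu_k^2,\quad\quad t_{k+1}:=\lambda\nu_k^4\,t_k/32,\quad\quad k\geq2.$$
Assume that $\Event_0$ holds and $g^*_{m_0}>t_0$. We apply Lemma~\ref{l: small} several times, each time discarding its exceptional event.

By Lemma~\ref{l: expansion}(a), $|I_{t_0}(g)|\geq3c_2n-1$.
Lemma~\ref{l: small} with $s=s'=t_0$, $t=t_1$, $\nu=1$ and $m=\lceil c_2n\rceil$ gives $|J_{t_1}(g)|\leq(1-c_2)n$.
By Lemma~\ref{l: expansion}(b), $|I_{t_1}(g)|\geq0.99\,n-1$. The same argument with $s=s'=t_1$ and $t=t_2$ gives $|J_{t_2}(g)|\leq\nu_2n$.

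Now let $k\geq2$, $\nu_{k+1}\geq n^{-1/2}$ and $|J_{t_k}(g)|\leq\nu_kn$. If $|J_{t_{k+1}}(g)|>\nu_{k+1}n$, then Lemma~\ref{l: expansion}(c) gives
$$|I_{t_{k+1}}(g)|+|J_{t_{k+1}}(g)|\geq n-1+\tfrac12|J_{t_{k+1}}(g)|\geq n+m,\quad\quad m:=\lceil\nu_{k+1}n/4\rceil.$$
This is excluded by Lemma~\ref{l: small} with $s=t=t_{k+1}$, $s'=t_k$ and $\nu=\nu_k$.
The lemma applies because $(2\nu_k)^d\leq\lambda\nu_k^4/32$ for $d\geq d_0$.
By induction, $|J_{t_k}(g)|\leq\nu_kn$ as long as $\nu_k\geq n^{-1/2}$.

Since $\nu_2\cdots\nu_{k-1}=\nu_k/\nu_2$ and $\nu_k$ decays doubly exponentially, we have $t_k\gtrsim\nu_k^5t_0$.
For $\mu\in[n^{-1/4},1]$, the first $\nu_k$ not exceeding $\mu$ is at least $\min(\mu^2,1/50)$.
Hence, for some $a=a(d)>0$,
\begin{equation}\label{eq: no gaps}
g^*_{m_0}>t_0\quad\Longrightarrow\quad|J_{a\mu^{10}t_0}(g)|\leq\mu n\;\mbox{ for all }\mu\in[n^{-1/4},1].
\end{equation}

Every discarded event has probability at most $e^{-\sqrt n/4}$.
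So the probability that $\Event_0$ holds and \eqref{eq: no gaps} fails for some power of two $t_0\in[n^{-12},n^{12}]$ is at most $e^{-\sqrt n/5}$.
By Markov's inequality, after removing from $\Event_0$ a set of probability at most $10e^{-\sqrt n/5}$,
such a failure has conditional probability at most $0.1$ given the positions and weights.

\medskip

{\bf(2)} Fix a realization in the remaining part of $\Event_0$, so that only $g$ is random.
Write $w:=w(Q^{-1})$ and $\gamma:=\gamma(Q^{-1})$. Then $1/d\leq w_j\leq n^{11}$, and each $g_j/w_j$ is standard Gaussian.
We have $\Prob\{|g_j|\leq w_j/20\}\leq1/20$ and $\Exp\|X^ig\|_{L_2}^2\leq1$.
Apply Markov's inequality to $\sum_jw_j^p\chi_{\{|g_j|\leq w_j/20\}}$, to $\sum_j\chi_{\{|g_j|\leq w_j/20\}}$ and to $\|X^ig\|_{L_2}^2$.
We find that each of the inequalities
$$\|g\|_{L_p}\geq\gamma/40,\quad\quad g^*_{m_0}\geq1/(20d),\quad\quad\|X^ig\|_{L_2}\leq4$$
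holds with probability at least $0.9$. When all three hold, Lemma~\ref{l: large} gives $\gamma\lesssim g^*_{m_0}$.

Take for $t_0$ a power of two which is a suitably small multiple of $\gamma$.
By \eqref{eq: no gaps}, there is $a'=a'(d)>0$ such that, with probability at least $0.6$,
$$|J_{a'\mu^{10}\gamma}(g)|\leq\mu n\quad\mbox{for all }\mu\in[n^{-1/4},1].$$
On the other hand, for any fixed set of indices, with probability at least $0.9$ at least half of them satisfy $|g_j|\leq10w_j$.
Therefore at most $2\mu n$ indices have $w_j\leq a'\mu^{10}\gamma/10$. In other words,
$$|\{j:\,w_j\leq x\gamma\}|\lesssim(x^{1/10}+n^{-1/4})\,n,\quad\quad 0<x\leq1.$$
The set on the left is empty unless $x\geq n^{-11}/d$, in which case $n^{-1/4}\lesssim x^{1/50}$.
So $Q^{-1}$ is $K$-flat for some $K=K(d)$.
A union bound over the polynomially many pairs $(i,D)$ completes the proof. \qed

\section{Small singular values}\label{s: small}

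We begin with the obstruction behind the second part of Corollary~\ref{c: threshold}.
The shift has one zero row and one zero column, and sparse noise connects them only through long paths.

\begin{observation}\label{o: lower}
Let $\sigma\in(0,1/4]$ and $q\geq2$ be such that $\vartheta:=\log(1/\sigma)/\log q>1/2$.
Let $E$ be an $n\times n$ random matrix with $\|E\|\leq\sigma$ and at most $q$ non-zero entries in each row and column.
Then there is a fixed matrix $\widetilde M$ of norm one such that, with probability $1-o(1)$,
$$s_{\min}(\widetilde M+E)\leq n^{-1/2-\vartheta+o(1)}.$$
\end{observation}
\begin{proof}
By averaging, it suffices to find a random $\widetilde M$ which works for every fixed $E$.
Let $\Pi$ be a uniform permutation matrix, let $(i,j)$ be an independent uniform pair of distinct indices, and set
$$\widetilde M:=\Pi M_0,\quad\quad M_0:=\Id-e_ie_i^T-e_je_j^T+e_je_i^T.$$
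Put $F:=\Pi^TE$ and $G:=(\Id+F)^{-1}$, so that $\|G-\Id\|\leq1/3$. For
$$x:=G(\alpha e_i+e_j),\quad\quad\alpha:=\frac{G_{jj}-1-G_{ij}}{G_{ii}-G_{ji}},$$
a direct computation gives $(M_0+F)x=\big(\alpha(1-G_{ii})-G_{ij}\big)e_i$. Since $\|x\|_2\geq4/5$,
\begin{equation}\label{eq: lower}
s_{\min}(\widetilde M+E)\leq C\big(|G_{ii}-1|\,|G_{jj}-1|+|G_{ij}|\big).
\end{equation}

Consider the digraph with an edge $a\to b$ whenever $F_{ab}\neq0$, and let $\ell$ be the largest integer with $q^\ell\leq n/\log n$.
Explore the digraph from $i$, revealing at each vertex which row of $E$ is placed there.
At most $q$ rows of $E$ lead back to $i$.
So $i$ lies on a cycle of length at most $\ell$ with probability at most $q^{\ell+1}/(n-q^\ell)=o(1)$, and the same holds for $j$.
Also, $j$ is within distance $\ell$ from $i$ with probability $o(1)$.
Outside these events, $G_{ii}-1$, $G_{jj}-1$ and $G_{ij}$ are entries of the matrix $\sum_{k>\ell}(-F)^k$, whose norm is at most $2(\log n/n)^\vartheta$.
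As $j$ is uniform, with probability $1-o(1)$ its $(i,j)$ entry is at most $n^{-1/2}\log n$ times this norm.
Now apply \eqref{eq: lower} and note that $2\vartheta>1/2+\vartheta$.
\end{proof}

For the rest of the paper, let $\Good_i$ be the event that all the matrices in Proposition~\ref{p: flat} with the given index $i$ are $K$-flat.
Let $\Good$ be the event that the conclusion of the proposition holds for both $X$ and $X^T$.
Thus $\Good\subset\Good_i$ and $\Prob(\Good)\geq1-2n^{-12}$.

\subsection{Resampling a row}

For $\eta>0$ define
$$\rho_i(\eta):=\eta^2\big((XX^T+\eta^2\Id)^{-1}\big)_{ii},\quad\mbox{ so that }\quad\sum_{i=1}^n\rho_i(\eta)=\sum_{k=1}^n\frac{\eta^2}{s_k(X)^2+\eta^2}.$$
Fix $i$, and let $|y|_\eta^2:=y^T\big((X^i)^TX^i+\eta^2\Id\big)^{-1}y$ for $y\in\R^n$.
This norm decreases in $\eta$, and $|y|_\eta\leq\|y\|_2/\eta$. The Schur complement formula gives
\begin{equation}\label{eq: schur}
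\rho_i(\eta)=\frac{1}{1+|R_i(X)|_\eta^2}.
\end{equation}
This is the regularized form of the relation between distances and columns of the inverse used in \cite{T}.

Let $\Prob_i$ and $\Exp_i$ denote conditioning on everything except the positions and weights in the $i$-th row of $Y$.
The conditioning fixes $X^i$, the norms $|\cdot|_\eta$ and the event $\Good_i$.
We can write $R_i(X)=b+V\xi$, where $b$ is fixed, $\xi\in\R^d$ is the vector of weights, and $V$ is the $n\times d$ matrix with columns $e_{j_\ell}$, $j_\ell:=j_\ell(i)$.
Given $\eta,\theta\in\Dy$, set
$$\Sigma_\ell:=\Big((X^i)^TX^i+\eta^2\Id+\theta^2\sum_{k\leq\ell}e_{j_k}e_{j_k}^T\Big)^{-1},\quad\quad0\leq\ell\leq d,$$
$$\mathcal K:=\big\{z\in[-2,2]^d:\;|b+Vz|_\eta\leq1/\theta\big\}.$$
By \eqref{eq: schur}, the inequality $\rho_i(\eta)\geq\theta^2$ implies $\xi\in\mathcal K$.

\begin{lemma}\label{l: volume}
On $\Good_i$, for every $T\geq0$,
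$$\Exp_i\big[{\rm Vol}(\mathcal K)\,\chi_{\{\theta\gamma(\Sigma_d)\geq T\}}\big]\lesssim\frac{\max(1,T)^{-d/100}}{\theta\gamma(\Sigma_0)}.$$
\end{lemma}
\begin{proof}
The difference $z$ of two points of $\mathcal K$ satisfies $z^T(\Id+\theta^2V^T\Sigma_0V)z\leq16d+4$.
By the matrix determinant lemma,
$${\rm Vol}(\mathcal K)\lesssim\det(\Id+\theta^2V^T\Sigma_0V)^{-1/2}=\prod_{\ell=1}^dU_\ell,\quad\quad U_\ell:=\big(1+\theta^2w_{j_\ell}(\Sigma_{\ell-1})^2\big)^{-1/2}.$$
Similarly, $(U_1\cdots U_{d/2})^{-2}$ is the determinant of the leading $\frac d2\times\frac d2$ block of $\Id+\theta^2V^T\Sigma_0V$.
All eigenvalues of this block are at least one, so its determinant dominates each of its diagonal entries.
Flatness of $\Sigma_0$ and \eqref{eq: spread} then give
\begin{align*}
\Exp_i\,U_1\cdots U_{d/2}&\leq\int_0^1\Prob_i\Big\{\max_{\ell\leq d/2}w_{j_\ell}(\Sigma_0)\leq\frac1{\theta u}\Big\}\,du\\
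&\lesssim\int_0^1\min\big(1,(u\,\theta\gamma(\Sigma_0))^{-d/100}\big)\,du\lesssim\frac1{\theta\gamma(\Sigma_0)}.
\end{align*}
Now let $\ell>d/2$. The event $\theta\gamma(\Sigma_d)\geq T$ implies $\theta\gamma(\Sigma_{\ell-1})\geq T$, and the latter is determined by $j_1,\dots,j_{\ell-1}$.
When it holds, flatness of $\Sigma_{\ell-1}$ bounds the conditional expectation of $U_\ell$ by
$$\int_0^1\min\big(1,2K(uT)^{-1/50}\big)\,du\lesssim\max(1,T)^{-1/50}.$$
Integrating out $j_d,j_{d-1},\dots$ in turn, we obtain the result.
\end{proof}

\subsection{Proof of Theorem~\ref{th: count}}

Lemma~\ref{l: volume} says that a large $\gamma$ on the side of the columns makes the numbers $\rho_i$ small.
We have no separate estimate for $\gamma$ on either side, but none is needed: the two enter the bounds for $X$ and $X^T$ through reciprocal ratios.

\begin{prop}\label{p: count}
For every $\eta\in\Dy$ there is a random variable $W_\eta\geq0$ with $\Exp W_\eta^2\lesssim1$ such that, on $\Good$,
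$$\sum_{i\in S}\rho_i(\eta)\leq d+n\eta\,W_\eta\Big(\frac{|S|}n\Big)^\beta\quad\mbox{for all }S\subset[n].$$
\end{prop}
\begin{proof}
For an $n\times n$ matrix $B$, let
$$\gamma_*(B):=\min_{j_1,\dots,j_d\in[n]}\gamma\Big(\Big(B^TB+\eta^2\Id+\sum_{\ell\leq d}e_{j_\ell}e_{j_\ell}^T\Big)^{-1}\Big).$$
By monotonicity, $\gamma_*(X)\leq\gamma_*(X^i)\leq\gamma(\Sigma_d)\leq\gamma(\Sigma_0)\leq n^{11}$ for every $\theta\in\Dy$.
Lemma~\ref{l: volume} with $T=\theta\gamma_*(X^i)$ shows that, on $\Good_i$,
$$\Prob_i\{\rho_i(\eta)\geq\theta^2\}\lesssim\big(\theta\gamma_*(X^i)\big)^{-d/100}$$
for every power of two $\theta\in[1/\gamma_*(X^i),1]$.
Since $\rho_i\leq1$ and $d/100\geq2/\beta$, summation over $\theta$ gives $\Exp_i\big(\gamma_*(X^i)\sqrt{\rho_i(\eta)}\big)^{1/\beta}\lesssim1$ on $\Good_i$.
Hence the variable
$$W:=\chi_\Good\,\gamma_*(X)\,\big\|\big(\sqrt{\rho_i(\eta)}\big)_{i=1}^n\big\|_{L_{1/\beta}}$$
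satisfies $\Exp W^{1/\beta}\lesssim1$. The same holds for the variable $W'$ defined with $X^T$ in place of $X$.

Let $\Sigma$ be a matrix at which the minimum in $\gamma_*(X^T)$ is attained.
The matrix $\eta^2(XX^T+\eta^2\Id)^{-1}-\eta^2\Sigma$ is positive semidefinite, with rank at most $d$ and norm at most one.
Therefore
$$\eta\,w_i(\Sigma)\leq\sqrt{\rho_i(\eta)}\quad\mbox{ and }\quad\sum_{i=1}^n\big(\rho_i(\eta)-\eta^2w_i(\Sigma)^2\big)\leq d.$$
As $1/p+\beta+2\beta=1$, H\"older's inequality gives, on $\Good$,
$$\sum_{i\in S}\rho_i(\eta)-d\leq\eta\sum_{i\in S}w_i(\Sigma)\sqrt{\rho_i(\eta)}\leq n\eta\,W\,\frac{\gamma_*(X^T)}{\gamma_*(X)}\Big(\frac{|S|}n\Big)^{2\beta}.$$
The matrices $X$ and $X^T$ have the same singular values. So the same inequality for $X^T$ and the full index set gives
$$\sum_{i\in S}\rho_i(\eta)-d\leq\sum_{i=1}^n\rho_i(\eta)-d\leq n\eta\,W'\,\frac{\gamma_*(X)}{\gamma_*(X^T)}.$$
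Taking the geometric mean of the two bounds, we get the assertion with $W_\eta:=\sqrt{WW'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th: count}]
By monotonicity we may assume that $\eta\in\Dy$.
The number of singular values not exceeding $\eta$ is at most $2\sum_i\rho_i(\eta)$.
By Proposition~\ref{p: count}, its expectation is at most $2d+2n\eta\,\Exp W_\eta+n\,\Prob(\Good^c)\lesssim n\eta$.
\end{proof}

\subsection{Proof of the main theorem}

Because of the term $d$, Proposition~\ref{p: count} says nothing about $s_{\min}$.
Suppose that $s_{\min}(X)\leq\varepsilon$ and that the left singular vector is essentially carried by $n/H$ coordinates of size $h=\sqrt{H/n}$.
Estimating each row separately then loses a power of $H$.
As in \cite{T}, the loss is recovered by showing that few rows are able to carry such a vector.
Our way of doing this is to move the weights of a row in a direction which may raise $s_{\min}$ to a level $\delta$ of order $H^\beta/n$, but keeps $\rho_i(\delta)$ large.
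Rows with large $\rho_i(\delta)$ are counted by Proposition~\ref{p: count}.
When the flatness estimate provides no such direction, Lemma~\ref{l: volume} gains a large power of $H$ instead.

\begin{lemma}\label{l: peak}
Let $\varepsilon,h\in\Dy$ satisfy $n\varepsilon\leq1/100$ and $H:=nh^2\geq1/16$.
Let $\mathcal H_i$ be the event that $\Good_i$ holds and, for the norm $|\cdot|_\varepsilon$ defined by $X^i$, there is $y\in\R^n$ with
\begin{equation}\label{eq: y}
\|y\|_2\leq1,\quad\quad\max_j|y_j|\leq2h,\quad\quad|y|_\varepsilon\geq\frac1{3\varepsilon}.
\end{equation}
Then
$$\sum_{i=1}^n\Prob\big(\mathcal H_i\cap\{\rho_i(\varepsilon)\geq h^2/2\}\big)\lesssim n^2\varepsilon\,H^{-1-\beta}.$$
\end{lemma}
\begin{proof}
Choose $\delta\in\Dy$ with $H^\beta/2<n\delta\leq H^\beta$. Note that $H^{-2\beta}\leq2$ and $\delta\geq\varepsilon$.
The event $\mathcal H_i$ is determined by $X^i$. We will show that on this event
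\begin{equation}\label{eq: two scales}
\Prob_i\{\rho_i(\varepsilon)\geq h^2/2\}\lesssim n\varepsilon\,H^{-2}+\frac\varepsilon\delta\,\Prob_i\{\rho_i(\delta)\geq h^2/404\}.
\end{equation}

Fix $y$ as in \eqref{eq: y}, and define $\Sigma_\ell$ and $\mathcal K$ with $\eta=\varepsilon$ and $\theta=h/2$.
Let $\Phi(z):=\prod_{\ell\leq d}f(z_\ell)$ be the density of $\xi$.
The left-hand side of \eqref{eq: two scales} is at most $\Exp_i\int_{\mathcal K}\Phi$.

The exponent conjugate to $p$ is $1/(3\beta)$, and \eqref{eq: y} gives
$$\|y\|_{L_{1/(3\beta)}}\leq(2h)^{1-6\beta}n^{-3\beta}\leq2hH^{-3\beta}.$$
So for every positive definite $\Sigma$,
\begin{equation}\label{eq: y Sigma}
\sqrt{y^T\Sigma y}\leq\sum_{j=1}^n|y_j|\,w_j(\Sigma)\leq4nH^{-3\beta}\,\theta\gamma(\Sigma).
\end{equation}
For $\Sigma=\Sigma_0$ this yields $1/(\theta\gamma(\Sigma_0))\lesssim n\varepsilon$. Since $\beta d\geq200$, Lemma~\ref{l: volume} gives
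\begin{equation}\label{eq: volumes}
\Exp_i{\rm Vol}(\mathcal K)\lesssim n\varepsilon,\quad\quad\Exp_i\big[{\rm Vol}(\mathcal K)\,\chi_{\{\theta\gamma(\Sigma_d)\geq H^\beta\}}\big]\lesssim n\varepsilon\,H^{-2}.
\end{equation}

It remains to consider positions for which $\theta\gamma(\Sigma_d)<H^\beta$.
Since $\Sigma_d^{-1}=\Sigma_0^{-1}+\theta^2VV^T$, we have the variational identity
$$y^T\Sigma_dy=\min_{\zeta\in\R^d}\big(|y-V\zeta|_\varepsilon^2+\theta^{-2}\|\zeta\|_2^2\big).$$
By \eqref{eq: y Sigma}, the minimizer $\zeta$ satisfies $|y-V\zeta|_\varepsilon\leq4nH^{-2\beta}$ and $\|\zeta\|_2\leq4\theta nH^{-2\beta}$.
The number $4nH^{-2\beta}$ is at most $1/(6\varepsilon)$ and at most $8/\delta$. Hence
$$|V\zeta|_\varepsilon\geq\frac1{6\varepsilon},\quad\quad|V\zeta|_\delta\leq|y|_\delta+|y-V\zeta|_\varepsilon\leq\frac9\delta.$$

Take a line parallel to $\zeta$ which meets $\mathcal K$.
Parametrize it as $z_0+x\zeta$, $x\in\R$, where $z_0$ maximizes $\Phi$ on the intersection of the line with $\mathcal K$.
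By the first inequality, this intersection corresponds to an interval of values of $x$ of length at most $12\varepsilon/\theta$.
By the second, for $|x|\leq\delta/\theta$ the point $z_0+x\zeta$ belongs to
$$\mathcal K':=\big\{z\in\R^d:\;|b+Vz|_\delta\leq10/\theta\big\}.$$
This point is also within distance $4H^{-\beta}$ of $z_0$.

Let $k:=\lceil2/\beta\rceil$. The function $\Phi^{1/k}$ is smooth and compactly supported, so it has a Lipschitz constant $L\lesssim1$.
If $\Phi(z_0)^{1/k}<8LH^{-\beta}$, then $\Phi\lesssim H^{-2}$ on the intersection of the line with $\mathcal K$.
Otherwise $\Phi(z_0+x\zeta)\geq2^{-k}\Phi(z_0)$ for $|x|\leq\delta/\theta$.
In that case the integral of $\Phi\chi_{\mathcal K}$ along the line is at most $6\cdot2^k\varepsilon/\delta$ times the integral of $\Phi\chi_{\mathcal K'}$.
By Fubini's theorem,
$$\int_{\mathcal K}\Phi\lesssim H^{-2}\,{\rm Vol}(\mathcal K)+\frac\varepsilon\delta\int_{\mathcal K'}\Phi.$$
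By \eqref{eq: schur}, $\xi\in\mathcal K'$ implies $\rho_i(\delta)\geq\theta^2/101=h^2/404$.
Averaging over the positions and using \eqref{eq: volumes}, we obtain \eqref{eq: two scales}.

Now let $S:=\{i:\,\rho_i(\delta)\geq h^2/404\}$ and $r:=H|S|/n$.
On $\Good$, Proposition~\ref{p: count} gives $r/404\leq d+W_\delta\,r^\beta$, whence $r\lesssim1+W_\delta^2$.
Since $H\leq n$, it follows that
$$\Exp|S|\lesssim n/H+n\,\Prob(\Good^c)\lesssim n/H.$$
Integrate \eqref{eq: two scales} over $\mathcal H_i$ and sum over $i$. As $\varepsilon/\delta\leq2n\varepsilon H^{-\beta}$, the result follows.
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem~\ref{th: main}]
We first show that
\begin{equation}\label{eq: smin}
\Prob\big(\Good\cap\{s_{\min}(X)\leq\varepsilon\}\big)\lesssim n\varepsilon,\quad\quad\varepsilon\in\Dy.
\end{equation}
We may assume that $n\varepsilon\leq1/100$.
Below, $h$ ranges over the elements of $\Dy$ with $H=nh^2\geq1/16$.
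Choose $a=a(d)>0$ so that $\sum_h4aH^{-\beta/2}\leq1/2$.
Call $h$ {\it significant} for a unit vector $x$ if
$$|\{j:\,|x_j|\geq h\}|\geq a\,nH^{-1-\beta/2}.$$
If $h$ is not significant, the coordinates with $h\leq|x_j|<2h$ contribute at most $4aH^{-\beta/2}$ to $\|x\|_2^2$.
The coordinates below the smallest $h$ contribute at most $1/4$.
Hence a significant $h$ exists. If $h(x)$ is the largest one, then
\begin{equation}\label{eq: half mass}
\sum_{j:\;|x_j|<2h(x)}x_j^2\geq\frac12.
\end{equation}

Suppose that $\Good$ holds and $s_{\min}(X)\leq\varepsilon$.
Let $u$ and $u'$ be unit left and right singular vectors for $s_{\min}(X)$. Assume first that $h:=h(u)\geq h(u')$.
Let $y$ be obtained from $u'$ by setting to zero the coordinates of absolute value at least $2h$.
By \eqref{eq: half mass} and the Cauchy--Schwarz inequality, for every $i$,
$$\tfrac12\leq\langle y,u'\rangle\leq|y|_\varepsilon\big(\|X^iu'\|_2^2+\varepsilon^2\big)^{1/2}\leq\sqrt2\,\varepsilon\,|y|_\varepsilon.$$
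So all the events $\mathcal H_i$ for this $h$ occur.
Further, $\rho_i(\varepsilon)\geq u_i^2/2$, so $\rho_i(\varepsilon)\geq h^2/2$ for at least $anH^{-1-\beta/2}$ indices $i$.
By Markov's inequality and Lemma~\ref{l: peak}, for a given $h$ this happens with probability $\lesssim n\varepsilon H^{-\beta/2}$.
The sum over $h$ is $\lesssim n\varepsilon$.
The case $h(u')>h(u)$ is the same with $X^T$ in place of $X$. This proves \eqref{eq: smin}.

Now let $t\geq2\sqrt d$, since the theorem is trivial otherwise.
Let $\varepsilon$ be the smallest element of $\Dy$ with $\varepsilon\geq2\sqrt d/(tn)$. Then $n\varepsilon\lesssim1/t+n^{-10}$.
If $\Good$ holds, $s_{\min}(X)>\varepsilon$ and $n\varepsilon W_\varepsilon\leq1$, then Proposition~\ref{p: count} gives
$$\|X^{-1}\|_{HS}^2\leq\frac2{\varepsilon^2}\sum_{i=1}^n\rho_i(\varepsilon)\leq\frac{2(d+1)}{\varepsilon^2}<t^2n^2.$$
By \eqref{eq: smin} and Markov's inequality, the probability that one of these three conditions fails is $\lesssim n\varepsilon+n^{-12}$.
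The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c: threshold}]
Let $d$ be the smallest multiple of $8$ with $d\geq\max\big(d_0,(256\,C_0/\sigma)^2\big)$.
Set $E:=256A/d$ if $\|A\|\leq C_0\sqrt d$, and $E:=0$ otherwise.
The first part follows from Lemma~\ref{l: norm} and from Theorem~\ref{th: main} applied to the shift $dM/256$.
The second part follows from Observation~\ref{o: lower}, because $q<\sigma^{-2}$ is equivalent to $\vartheta>1/2$.
\end{proof}

\begin{rem}
The weights are bounded away from zero for the sake of Lemma~\ref{l: large}, and the smoothness of $f$ is used only in Lemma~\ref{l: peak}.
Randomness of the positions plays a more serious role.
We do not know whether Theorem~\ref{th: main} holds for every shift when the pattern of the noise is a fixed expander.
We also do not know whether one can take $v(\sigma)=C/\sigma$ in Corollary~\ref{c: threshold}, as in \eqref{eq: SST}.
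\end{rem}

\end{document}
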